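\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{graftconj}{Grafting Conjecture}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\newcommand{\cp}{\mathbb{CP}^1}
\newcommand{\Pe}{\mathcal P^{\odot}(\Sigma)}
\newcommand{\F}{\mathcal F}
\newcommand{\Sw}{\widetilde\Sigma}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ind}{I}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Grafting on punctured surfaces]{Tame and relatively elliptic $\mathbb{CP}^1$--structures\\ on punctured surfaces: grafting and flips}
\author{Claude}
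\date{Autonomous unpublished manuscript}
\subjclass[2020]{57M50, 30F30}

\begin{abstract}
Ballas, Bowers, Casella and Ruffoni proved that tame, relatively elliptic projective structures on the thrice--punctured sphere with the same framed holonomy differ by grafting along ideal arcs. We prove this, for every holonomy, on all once--punctured surfaces of genus at least two. With any number of punctures, and apart from three tori, we prove it whenever no signed sum of the cone angles is a multiple of $2\pi$. When the Euler characteristic is at most $-4$, we show that it can fail only on an explicit countable union of families, each of dimension less than the number of punctures. It does fail when the framing takes three values, and in that case we classify structures up to grafting.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma$ be an oriented surface of genus $g$ with $n\ge 1$ punctures and Euler characteristic $\chi<0$. A complex projective structure on $\Sigma$ is not determined by its holonomy, because one can cut along a suitable curve and insert a slit copy of $\cp$. This surgery is called \emph{grafting}, and its inverse \emph{degrafting}. Gallo, Kapovich and Marden asked whether it is the only source of ambiguity on closed surfaces, and what happens in the presence of punctures \cite[Problems 12.1.1--2 and 12.2.1]{GKM}.

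We work in the space $\Pe$ of tame, relatively elliptic and non-degenerate structures introduced by Ballas, Bowers, Casella and Ruffoni \cite{BBCR}. Near each puncture $x$ such a structure is modelled on $z\mapsto z^\theta$, with $\theta$ positive and not an integer. The angle $\Ind(x)=2\pi\theta$ is the \emph{index} at $x$. The limits of the developing map at the lifts of the punctures form the \emph{framing} $\F$ of the holonomy $\rho$. We call two structures \emph{graft equivalent} if they are related by finitely many graftings and degraftings along ideal arcs. These operations preserve the \emph{framed holonomy} $(\rho,\F)$.

\begin{graftconj}[framed form]
Two structures in $\Pe$ with the same framed holonomy are graft equivalent.
\end{graftconj}

For the thrice--punctured sphere this is the main theorem of \cite{BBCR}. The proof there uses that a structure is determined by its indices, which is false on every other surface.

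We show that in general the problem is governed by ideal triangulations. Call a triangulation \emph{proper} if $\F$ takes different values at the two ends of each lifted edge. Call it \emph{rigid} if it is proper and none of its flips is proper. A framed holonomy is \emph{folded} if it admits a rigid triangulation.

\begin{introtheorem}\label{thm:A}
Let $\chi\le -4$ or $(g,n)=(2,1)$. If two structures in $\Pe$ have the same framed holonomy, and it is not folded, then they are graft equivalent.
\end{introtheorem}

Folded holonomies are explicit and rare. Given the rigid triangulation, such a holonomy is determined by the rotation angles at the tips of the self-folded triangles (see \S\ref{ss:AB}). So they form countably many families with at most $n-1$ real parameters each, in a space of real dimension $12g-12+5n$. They can be excluded by looking at the indices alone.

\begin{introtheorem}\label{thm:B}
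Suppose $\Sigma$ is not a torus with at most three punctures. Let $\sigma\in\Pe$ satisfy
$$\pm\Ind(x_1)\pm\dots\pm\Ind(x_n)\notin 2\pi\ZZ\qquad\text{for all choices of signs.}$$
Then a structure in $\Pe$ has the same framed holonomy as $\sigma$ if and only if it is graft equivalent to $\sigma$. In particular, the Grafting Conjecture holds, with no restriction on the holonomy, on every once--punctured surface of genus at least two.
\end{introtheorem}

Some hypothesis is needed. If $\F$ takes only three values, then every proper triangulation is rigid, and we obtain a complete invariant.

\begin{introtheorem}\label{thm:C}
Let $(\rho,\F)$ be the framed holonomy of a structure in $\Pe$, with $\F$ taking exactly three values. The graft equivalence classes of structures with this framed holonomy are in bijection with the proper triangulations, and there are infinitely many of them. Such framed holonomies exist whenever $n$ is even.
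\end{introtheorem}

Two points remain open. We do not decide whether the conjecture fails for every folded holonomy whose framing takes more than three values. Also, on the five surfaces $(g,n)=(0,4),(0,5),(1,1),(1,2),(1,3)$ we do not prove Theorem~\ref{thm:A}. For four of them we have the weaker criterion in Theorem~\ref{thm:E}(2) below.

\subsection{Results for general surfaces}

\subsubsection*{Triangular structures}
Given a proper triangulation, one builds a structure by taking a round disk for each triangle and a lune for each edge. We call the result \emph{triangular}. The next statement plays the role of \cite[Theorem B]{BBCR} on an arbitrary surface.

\begin{introtheorem}\label{thm:D}
Every structure in $\Pe$ has an ideal triangulation whose edges are graftable. Grafting sufficiently many times along its edges produces a triangular structure.
\end{introtheorem}

\subsubsection*{Flips}
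The main work of the paper is combinatorial.

\begin{introtheorem}\label{thm:E}
Let $(\rho,\F)$ be the framed holonomy of a structure in $\Pe$. Any two proper triangulations are connected by flips, through proper triangulations, in each of the following cases.
\begin{enumerate}
\item $\chi\le-4$ or $(g,n)=(2,1)$, and $(\rho,\F)$ is not folded.
\item $\Sigma$ is not the once--punctured torus, and $\F$ takes at least four values on the vertices of every ideal fundamental polygon whose adjacent vertices have different values.
\end{enumerate}
In both cases all structures with framed holonomy $(\rho,\F)$ are graft equivalent.
\end{introtheorem}

Case (1) says that the graph of proper triangulations is connected as soon as it has no isolated vertex.

\subsubsection*{Outline of the proof of Theorem~\ref{thm:A}}
By Theorem~\ref{thm:D} each structure determines a proper triangulation, and a flip between proper triangulations can be realized by graftings. So it suffices to prove Theorem~\ref{thm:E}. We regard the values of $\F$ as colors. The properly colored fundamental polygons are connected by cutting and pasting, and the proper triangulations of a polygon with four colors are connected by flips. The remaining difficulty comes from quadrilaterals with two colors, which cannot be triangulated and must be merged with a neighboring triangle. We prove that the choice of neighbor does not matter. This last step uses the size of $\Sigma$ and the non-triviality of the peripheral holonomy.

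\subsection{Relation to other work about the Grafting Conjecture}

\subsubsection*{Holonomy fibers}
On closed surfaces, the Fuchsian case is due to Goldman \cite{Go} and the generic case to Baba \cite{Ba15,Ba17}. Saleel \cite{Sa} recently extended Goldman's theorem to punctured surfaces with Fuchsian holonomy. Ghosh and Gupta \cite{GG} proved the version of Thurston's parametrization that we use. They raised the problem of describing the fibers of the framed holonomy map, and suggested adapting Baba's methods.

\subsubsection*{Grafting curves}
Baba \cite{Ba15} showed that loops nearly parallel to Thurston's lamination can be grafted, and Lemma~\ref{lem:angle} is a version of his idea for ideal arcs. Arcs spiralling across a grafting annulus appear in \cite{CDF}. Building a structure from a triangulation adapted to the framing goes back to \cite{AB,Gu}, using the coordinates of \cite{FG}. The uniqueness of circular triangles is used in Proposition~\ref{prop:standard} as it is in \cite{BBCR}.

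\subsubsection*{Colored triangulations}
For a polygon with four colors, flip connectivity is a theorem of Gravier and Payan \cite{GP} (see also \cite{BBVX}). For three-manifolds and labellings with infinite image, Kalelkar, Schleimer and Segerman \cite{KSS} proved an analogue of Theorem~\ref{thm:E}(1), in which isolated triangulations are again the only obstruction.

\subsection*{Outline of the paper}
Section~\ref{s:basics} collects definitions and quoted results. Theorem~\ref{thm:D} is proved in Section~\ref{s:tri}, and Theorem~\ref{thm:E} in Section~\ref{s:flips}. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are deduced in Section~\ref{s:graft}.

\section{Basics on structures and triangulations}\label{s:basics}

\subsection{Ends, framing, and grafting}\label{ss:ends}
We follow \cite[\S3.1]{BBCR}. Structures are marked and taken up to isotopy. An \emph{end} is an ideal point of the universal cover $\Sw$ lying over a puncture. A structure is \emph{tame} if its developing map $\dev$ extends continuously to the ends, and $\F$ is the restriction of this extension to the ends. It is \emph{relatively elliptic} if every peripheral holonomy is a non-trivial elliptic element. In that case it is \emph{non-degenerate} unless some pair of points is preserved by the holonomy and fixed pointwise by every peripheral element. By \cite[Theorem E]{BBCR}, the structures in $\Pe$ are given by meromorphic quadratic differentials with double poles and real non-integer exponents. The holonomy around a puncture $x$ is a rotation by $\Ind(x)$ about the corresponding value of $\F$.

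A simple ideal arc $a$ is \emph{graftable} if $\dev$ is injective on a lift $\tilde a$, including its two ends. Then $\Gr(\sigma,a)$ is obtained by inserting a copy of $\cp\setminus\dev(\tilde a)$ along each lift. It lies in $\Pe$ and has the same framed holonomy as $\sigma$. One can graft repeatedly along disjoint arcs, and an isotopy through graftable arcs does not change the result \cite[\S3.1]{BBCR}.

A simple arc in $\cp$ is \emph{regular} if it is circular near both endpoints. An ideal triangulation is \emph{graftable} if its edges are graftable and develop onto regular arcs.

\subsection{Thurston coordinates}\label{ss:thurston}
By \cite[Theorem 1.1]{GG}, each $\sigma\in\Pe$ is obtained by grafting a hyperbolic surface $X$ along a measured lamination $\lambda$. A geodesic boundary component would give loxodromic peripheral holonomy, so $X$ is complete with finite area. The support of $\lambda$ is a disjoint union $\lambda_a\sqcup\lambda_c\sqcup\lambda_m$ of finitely many ideal arcs, finitely many closed geodesics, and a compact lamination without isolated leaves. The collapsing map $\kappa:\Sigma\to X$ has the following standard properties \cite{KP,Ba19}.
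\begin{enumerate}
\item[(K1)] The preimage of a leaf of $\lambda_a$ is a lune, foliated by circular ideal arcs. The preimage of a leaf of $\lambda_c$ is an annulus. Over the rest of $X$ the map $\kappa$ is a homeomorphism.
\item[(K2)] Let $G$ be a complementary region of $\tilde\lambda$ or a leaf of $\tilde\lambda_m$. Then $\kappa^{-1}(G)$ lies in an open set $D\subset\Sw$ that develops bijectively onto a round disk, and $\kappa^{-1}|_G$ is isometric for the Poincar\'e metric of $D$.
\item[(K3)] Identify $\widetilde X$ with the right half-plane so that a lift of a closed leaf of weight $w$ is $\RR_{>0}$. Near its preimage, $\Sw$ has a coordinate $\zeta$ in which $\dev=e^\zeta$ and
$\kappa^{-1}(e^{u+i\phi})=u+i\big(\phi+\tfrac w2\sgn\phi\big)$ for small $\phi\ne0$.
\end{enumerate}

\subsection{Colored arc systems}
Fix the framed holonomy $(\rho,\F)$ of a structure in $\Pe$. The \emph{color} of an end is its value under $\F$. An ideal arc is \emph{proper} if the ends of a lift have different colors, and \emph{degenerate} otherwise. Graftable arcs are proper.

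A \emph{system} is a collection of disjoint, essential, pairwise non-isotopic ideal arcs that cuts $\Sigma$ into disks, called \emph{faces}. It is taken up to isotopy, and it is proper if all its arcs are. Gluing faces along a subtree of the dual graph gives a \emph{polygon} of the system. We always lift a polygon to $\Sw$, so that its vertices are colored. Two sides that give the same arc of $\Sigma$ are \emph{paired}. A \emph{cut system} is a system with one face, and we identify it with that polygon. The cut systems contained in a system are obtained by deleting the arcs of a spanning tree of its dual graph.

A triangulation has $2|\chi|$ triangles. A triangle may be \emph{self-folded}, meaning that two of its sides are paired. They form its \emph{inner edge}, which joins the \emph{tip} to a different puncture. Any two triangulations are connected by flips \cite{Ha}.

Consider an edge of a proper system with a triangle on each side. It is \emph{blocked} if the two vertices opposite to a lift of it have the same color. It is \emph{flippable} if it is neither blocked nor an inner edge. Thus a proper triangulation is rigid exactly when it has no flippable edge. We write $T\sim T'$, and call $T$ and $T'$ \emph{equivalent}, if they are connected by flips through proper triangulations.

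\section{Triangular structures}\label{s:tri}

\subsection{Graftable triangulations}
We first give a local criterion for a path to be injective.

\begin{lemma}\label{lem:local}
There is $\epsilon>0$ with the following property. Let $\gamma:[-\infty,\infty]\to\cp$ be a path. Suppose that for each $t\in\RR$ it is injective on $[t-2,t+2]$, and that there is a M\"obius map $M_t$ with $|M_t\gamma(t+s)-e^s|<\epsilon$ for $|s|\le2$. Then $\gamma$ is injective.
\end{lemma}

\begin{proof}
For $j\in\ZZ$ let $D_j=M_j^{-1}\{|z|<1\}$. Evaluating at three points of $\gamma$ shows that $M_jM_{j+1}^{-1}$ is close to $z\mapsto ez$. So for small $\epsilon$ we have $\overline{D_j}\subset D_{j+1}$. Moreover $\gamma([j-2,j-1])\subset D_j$, and $\gamma([j+1,j+2])$ misses $D_j$. By nesting, $\gamma([-\infty,j-1])$ lies in $D_j$ and $\gamma([j+1,\infty])$ misses it. Hence points whose parameters differ by at least $3$ are distinct. The others are distinct by hypothesis.
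\end{proof}

Fix $\sigma\in\Pe$, with Thurston coordinates $(X,\lambda)$. We spread out the jump of $\kappa^{-1}$ across the closed leaves. In the notation of (K3), let $y=\tan\phi$, the hyperbolic sine of the signed distance to the leaf. For large $k$ put
$$\eta_k(y)=\sgn(y)\,\min\Big\{1,\ \tfrac1k\log\big(1+e^{2k}|y|\big)\Big\}.$$
Define $h_k:X\setminus\lambda_a\to\Sigma$ by $h_k(e^{u+i\phi})=u+i(\phi+\frac w2\eta_k(y))$ in the collars $|y|\le e^{-k}$ of the closed leaves, and by $h_k=\kappa^{-1}$ elsewhere. This is an embedding, and its image is the complement of the lunes over $\lambda_a$.

\begin{lemma}\label{lem:angle}
For large $k$ the following holds. If a geodesic ideal arc $\ell$ in $X$ is disjoint from $\lambda_a$ and crosses $\lambda$ only at angles at most $e^{-2k}$, then $h_k(\ell)$ develops injectively onto a regular arc.
\end{lemma}

\begin{proof}
Parametrize a lift of $\ell$ by arc length, and let $\gamma=\dev\circ h_k\circ\ell$. Far out in the cusps, $\ell$ lies in a complementary region of $\lambda$. So $\gamma$ is circular near its ends, by (K2). We check the hypothesis of Lemma~\ref{lem:local} on each segment $J=\ell([t-2,t+2])$.

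If $J$ misses $\tilde\lambda_m$ and the collars, then by (K2) it develops to a unit speed geodesic in a round disk, and the hypothesis holds exactly.

Suppose $J$ meets a collar. Along $\ell$ we have $y''=y$. The constant $(y')^2-y^2$ is the squared sine of the crossing angle if $\ell$ crosses the leaf, and is at most $0$ otherwise. Hence $|y'|\le|y|+e^{-2k}$. It follows that on $J$ we have $y,y'=O(e^{-k})$, so $u'=\pm1+o(1)$, and that $|(\eta_k\circ y)'|\le1/k$. Therefore $\log\gamma(t+s)=\pm s+\mathrm{const}+o(1)$ uniformly as $k\to\infty$, and its real part is strictly monotone. The hypothesis holds for large $k$.

Finally, suppose it fails for segments $J_k$ meeting $\tilde\lambda_m$, with $k\to\infty$. After applying deck transformations and passing to a subsequence, $J_k$ converges to a segment $J$ of a leaf of $\tilde\lambda_m$, because the angles tend to zero. Near $J$ the maps $h_k$ eventually equal the homeomorphism $\kappa^{-1}$. So $h_k(J_k)$ converges to a unit speed geodesic segment in a disk $D$ as in (K2), and eventually lies in $D$. This is a contradiction.
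\end{proof}

\begin{proposition}\label{prop:exist}
Every $\sigma\in\Pe$ has a graftable triangulation.
\end{proposition}

\begin{proof}
A compact minimal lamination is a Hausdorff limit of simple closed geodesics \cite[\S I.4.2]{CEG}. So $\lambda_c\cup\lambda_m$ is a Hausdorff limit of geodesic multicurves $c_j$ disjoint from $\lambda_a$. Take a triangulation containing $\lambda_a$, apply high powers of the Dehn twist along $c_j$, and straighten the edges. Every geometric limit of these triangulations contains $c_j$. A diagonal argument gives geodesic triangulations $T_j\supset\lambda_a$ converging to a lamination that contains $\lambda$. The maximal angle at which $T_j$ crosses $\lambda$ tends to zero, since otherwise two leaves of the limit would cross.

Fix $k$ as in Lemma~\ref{lem:angle}, and then $j$ so that this angle is at most $e^{-2k}$. Take the images under $h_k$ of the edges of $T_j$ not in $\lambda_a$, together with one circular arc in each lune over $\lambda_a$. These form a graftable triangulation.
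\end{proof}

\subsection{Gluing and flips}\label{ss:glue}
Let $A$ be a proper system in which the vertices of each face have pairwise distinct colors. Assign to each lifted face, equivariantly, a Jordan domain in $\cp$ bounded by regular arcs that join the colors of its vertices in positive cyclic order.

Given a lifted edge, normalize the colors of its ends to $0$ and $\infty$, and orient it from $0$ to $\infty$. The two arcs assigned to it lift under $\exp$ to curves with bounded imaginary part. After a translation by a multiple of $2\pi i$, the curve belonging to the left face lies above the other. Join the two domains by the strip between these curves, developed by $\exp$. Doing this equivariantly gives a structure on $\Sigma$ with holonomy $\rho$.

Near an end $E$ this structure is a periodic chain of circular sectors, and the period acts as a rotation about $\F(E)$. The points of the chain that develop close to $\F(E)$ therefore project to arbitrarily small neighborhoods of the puncture. So the structure is tame with framing $\F$, and it lies in $\Pe$.

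If $A=T$ is a triangulation, we can take every domain to be a round disk. The strips are then horizontal, so they are lunes, with angles $\alpha_e>0$. This is the \emph{triangular structure} $\sigma(T,\alpha)$. The angles are determined modulo $2\pi$ by $(\rho,\F)$, and grafting along $e$ adds $2\pi$ to $\alpha_e$. Hence, for fixed $T$, all the structures $\sigma(T,\alpha)$ are graft equivalent.

\begin{proposition}\label{prop:standard}
If $T$ is a graftable triangulation of $\sigma$, then grafting sufficiently many times along its edges gives some $\sigma(T,\alpha)$.
\end{proposition}

\begin{proof}
Grafting $k$ times along an edge inserts the strip between a curve with bounded imaginary part and its translate by $2\pi ik$. For large $k$ it contains a horizontal strip of width $4\pi$. So it contains two horizontal lines that develop onto the corresponding sides of the round disks of the two adjacent triangles, in the correct order. Cutting along all these lines divides the surface into lunes and triangles $\Delta$. The boundary of each $\Delta$ develops homeomorphically, and positively, onto the boundary of its round disk $D$.

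Doubling $\Delta$ by reflection in $\partial D$ gives a branched cover $S^2\to\cp$. If points outside $\overline D$ have $m$ preimages in $\Delta$, then points of $D$ have $m+1$, so the degree is $2m+1$. The cover is ramified only at the three vertices, with odd local degrees $2k_i+1$. Thus $k_i\le m$, and $k_1+k_2+k_3=2m$ by the Riemann--Hurwitz formula.

Attach to $D$ a lune of angle $2\pi(m-k_i)$ along the side opposite to the $i$-th vertex. The resulting triangle has the same angles $(2k_i+1)\pi$ as $\Delta$. A rational function ramified only at $0,1,\infty$ is determined by its local degrees and its three distinct values there, because the local degrees determine its Schwarzian derivative. So the two triangles are isomorphic, and the grafted structure is triangular.
\end{proof}

Propositions~\ref{prop:exist} and~\ref{prop:standard} prove Theorem~\ref{thm:D}.

\begin{proposition}\label{prop:flip}
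Let $\sigma,\sigma'\in\Pe$ have the same framed holonomy, and let $T,T'$ be graftable triangulations of them. If $T\sim T'$, then $\sigma$ and $\sigma'$ are graft equivalent.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:standard} we may assume that both structures are triangular, and that $T$ and $T'$ differ by one flip. The quadrilateral of the flip has four distinct colors. Apply the gluing construction to the system $T\cap T'$, with positive angles at the vertices of the domains. The quadrilateral is embedded in $\cp$, so both of its diagonals are graftable. By Proposition~\ref{prop:standard}, the resulting structure is graft equivalent to both $\sigma$ and $\sigma'$.
\end{proof}

\section{Flips of proper triangulations}\label{s:flips}

In this section $(\rho,\F)$ is the framed holonomy of a structure in $\Pe$. By Theorem~\ref{thm:D} there are at least three colors. The side pairings of a cut system generate $\pi_1(\Sigma)$. Hence a cut system has at least two colors, and at least three if it is proper: otherwise $\rho$ would preserve its set of colors, and there would be no others.

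\subsection{Polygons}
In a properly triangulated polygon with three colors, each triangle carries all three. So every diagonal is blocked, and the color opposite to a side does not depend on the triangulation. With four or more colors, some diagonal is not blocked.

A \emph{diamond} is a quadrilateral with proper sides and two colors. It has no proper diagonal. Suppose a side $r$ of a diamond borders a triangle $t_r$. To \emph{absorb} the diamond across $r$ is to erase $r$ and join the opposite vertex of $t_r$ to all vertices of the diamond. The new edges are proper. A \emph{hexagon move} replaces the absorption across $r$ by the absorption across $r'$, where $t_r\neq t_{r'}$.

An \emph{ear} of a triangulated polygon is a triangle containing two sides of the polygon. We name it by their common vertex.

\begin{lemma}\label{lem:polygon}
Let $P$ be a polygon with proper sides and exactly $k$ colors.
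\begin{enumerate}
\item If $k=2$ and $P$ has at least six sides, then any two sides are separated by a proper diagonal.
\item If $k\ge3$, then $P$ has a proper triangulation. If $k\ge4$, it can be chosen so that two given sides lie in different triangles.
\item If $k\ge4$, any two proper triangulations are connected by flips through proper triangulations.
\item If $k=3$, any two proper triangulations are connected by hexagon moves. There is only one if some color occurs once.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cut off three consecutive sides that include exactly one of the two.

(2) If a vertex has a color that occurs once, join it to all the others. Otherwise, cut off a vertex whose neighbors have different colors, and use induction. For the second claim we may assume that the given sides meet at a vertex $p$. Choose a vertex $u$ whose color appears on neither of them. The diagonal $pu$ is proper and has at least three colors on each side.

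(3), (4) We use induction on the number of sides. Suppose the color of a vertex $v$ occurs once. A flip that adds an edge at $v$ is always proper, so every proper triangulation can be flipped to the cone from $v$. If $k=3$ no flips are possible, so the cone is the only one.

Now suppose every color occurs at least twice. Removing an ear does not change $k$, so triangulations with a common ear are connected by induction. Each triangulation has two non-adjacent ears, and $P$ has at least six sides. So we may assume that $T$ has an ear $p$ and $T'$ has an ear $p'$, with $p,p'$ distinct and not adjacent. Let $P_0$ be the polygon left after removing both. It has at least $k-1$ colors. If it has at least three, some proper triangulation has both ears, and we are done.

Otherwise $k=3$, and $p,p'$ are the only vertices of their color. Then $T$ cones $P_0$ from $p'$, and $T'$ cones it from $p$. If $P_0$ is a diamond, this is a hexagon move. If not, use (1) to split $P_0$ between the two ears, and cone each part from the ear next to it. The result differs from each of $T,T'$ only inside a smaller polygon, and induction applies.
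\end{proof}

\begin{corollary}\label{cor:outside}
Let the proper triangulations $T,T'$ of $\Sigma$ agree outside a polygon $P$. Then $T\sim T'$ if $P$ has at least four colors, or if some flippable edge of $T$ borders a triangle outside $P$.
\end{corollary}

\begin{proof}
In the second case, extend the tree defining $P$ to a spanning tree that contains the flippable edge. This gives a larger polygon with at least four colors. In both cases Lemma~\ref{lem:polygon}(3) applies.
\end{proof}

\subsection{Cut systems}\label{ss:cut}
Two cut systems are \emph{adjacent} if they lie in a common system with two faces.

We use the following notation for two sides $s,s'$ of a polygon. The rest of the boundary consists of two paths $u_0,\dots,u_a$ and $v_0,\dots,v_b$, with $s=u_0v_0$ and $s'=u_av_b$. The diagonals separating $s$ from $s'$ have the form $u_iv_j$. Two of them, $u_iv_j$ and $u_kv_l$, do not cross if $i\le k$ and $j\le l$. Note that:
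\begin{itemize}
\item[$(*)$] in a polygon with at least two colors, any two degenerate sides are separated by a proper diagonal.
\end{itemize}
Indeed, some $u_i$ and $v_j$ must have different colors.

\begin{lemma}\label{lem:descend}
Suppose $\Sigma$ is not the once--punctured torus, and let $Z$ be a cut system. Let $\mathcal D$ be the set of proper diagonals of $Z$ that separate the two copies of some degenerate arc. Join two of them if they do not cross. Then $\mathcal D$ is connected.
\end{lemma}

\begin{proof}
For a degenerate arc $s$ of $Z$, let $\mathcal D_s$ be the set of proper diagonals separating its copies. By $(*)$, every member of $\mathcal D$ lies in $\mathcal D_s$ or is joined to a member of it. So we may assume that every $\mathcal D_s$ is disconnected.

Fix $s$, and let $\alpha$ be the color of $u_0$ and $v_0$. Each member of $\mathcal D_s$ shares an endpoint with a member of the form $u_iv_0$ or $u_0v_j$. Members of the same form are joined, so both forms occur. Let $u_i$ and $v_j$ be the first vertices on the two paths whose color is not $\alpha$. A proper diagonal $u_kv_l$ with $k\ge i$ and $l\ge j$ would be joined to both $u_iv_0$ and $u_0v_j$. Hence all these $u_k$ and $v_l$ have the same color.

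So the boundary of $Z$ consists of two monochrome paths $L_1,\dots,L_p$ and $R_1,\dots,R_q$, together with two proper sides $L_1R_1$ and $L_pR_q$. Every degenerate arc has one copy on each path, so $p=q$. If $p=2$, then $\Sigma$ is the once--punctured torus. Thus $p\ge3$. The diagonals $L_iR_1$ with $i>1$ and $L_iR_p$ with $i<p$ all belong to $\mathcal D$. Each of these two families is connected, and they are joined at $L_2$. Every member of $\mathcal D$ shares an endpoint with one of these diagonals.
\end{proof}

\begin{proposition}\label{prop:cut}
If $\Sigma$ is not the once--punctured torus, any two proper cut systems are joined by a sequence of adjacent proper cut systems.
\end{proposition}

\begin{proof}
Define the \emph{height} of a cut system to be its number of degenerate arcs. The exchange property of weighted spanning trees gives two facts about the cut systems inside a fixed system.
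\begin{enumerate}
\item[(a)] Any two are joined by a sequence of adjacent ones whose heights do not exceed the larger of the two given heights.
\item[(b)] One that is not of minimal height is adjacent to a lower one.
\end{enumerate}
Triangulations differing by a flip contain a common cut system. So by (a) the graph of all cut systems is connected. Let $\mathcal C_k$ be the subgraph spanned by those of height at most $k$. It suffices to show, for $k\ge1$, that a path in $\mathcal C_k$ with endpoints in $\mathcal C_{k-1}$ can be replaced by a path in $\mathcal C_{k-1}$.

Let $Z$ have height $k$. Its lower neighbors are obtained by adding a diagonal from $\mathcal D$ and deleting a degenerate arc, and they exist by $(*)$. Two lower neighbors whose diagonals do not cross lie in a common system. By (a) and Lemma~\ref{lem:descend}, all lower neighbors of $Z$ lie in one component $K(Z)$ of $\mathcal C_{k-1}$.

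It remains to see that $K(Z)=K(Z')$ when $Z,Z'$ are adjacent and both have height $k$. By (a) and (b), it is enough to enlarge $B=Z\cup Z'$ to a system containing a cut system of smaller height. Write $Z=B\setminus e'$ and $Z'=B\setminus e$. The arcs $e,e'$ lie between the two faces of $B$, and are both degenerate or both proper.

If they are degenerate, some face has at least two colors. Separate $e$ from $e'$ in it by a proper diagonal, and delete $e$ and $e'$. If they are proper, choose a degenerate arc $s$ of $B$. If $s$ lies between the two faces, delete it. Otherwise both copies of $s$ lie on one face, which has at least two colors. Separate them by a proper diagonal, and delete $s$ and $e'$. In each case we obtain a cut system of height $k-1$.
\end{proof}

\begin{lemma}\label{lem:reduce}
Let $Z,Z'$ be cut systems in a proper system $B$ with two faces. They are joined by a sequence of cut systems in which consecutive terms lie in a proper system with two faces, of one of two kinds: either both faces have at least three colors, or one face is a diamond. If $B$ has a face with at least four colors, so do all these systems.
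\end{lemma}

\begin{proof}
Write $Z=B\setminus d$ and $Z'=B\setminus s$. Suppose one face has two colors and is not a diamond. By Lemma~\ref{lem:polygon}(1) it has a proper diagonal $\delta$ separating $d$ from $s$. The systems $(B\cup\delta)\setminus d$ and $(B\cup\delta)\setminus s$ contain $Z$ and $Z'$ respectively, and they share a cut system. In each, the two-colored face has become smaller and the other face larger. We conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}(2)]
Every proper cut system has at least four colors, so all proper triangulations containing it are equivalent. By Proposition~\ref{prop:cut} and Lemma~\ref{lem:reduce}, it suffices to compare $B\setminus d$ and $B\setminus s$ for a system $B$ of one of the two kinds above. In the first kind they have a common proper triangulation. In the second, the face that is not the diamond has at least four colors. Triangulate it with $d$ and $s$ in different triangles. The absorptions across $d$ and $s$ differ only in a hexagon, so they contain a common proper cut system and are equivalent. The statement about grafting follows from Propositions~\ref{prop:exist} and~\ref{prop:flip}.
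\end{proof}

\subsection{Absorbing a diamond next to four colors}
For the rest of this section we assume that $\chi\le-4$ or $(g,n)=(2,1)$. So a triangulation has at least eight triangles, or six in the second case. When $n=1$, adjacent sides of a polygon are never paired, since their common vertex would be a second puncture. In particular there are then no self-folded triangles.

For a union $W$ of faces, a \emph{frontier edge} is an arc with $W$ on exactly one side. The next lemma is where relative ellipticity enters the combinatorics.

\begin{lemma}\label{lem:fan}
Let $W$ be a union of triangular faces of a proper system. Suppose it has one or two frontier edges, and that no edge between two of its triangles is flippable.
\begin{enumerate}
\item If $W$ has at least three triangles, it contains a three-colored polygon having a frontier edge $xy$ as a side, with the following property. The rest of its boundary, read from $x$ to $y$, contains a vertex $u$ with the color of $y$ and later a vertex $u'$ with the color of $x$.
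\item If $n=1$ and $W$ has two triangles, let $xy$ be a frontier edge. Then the triangles are $xyw$ and $yww'$, the side $xw$ is paired with $yw'$, and $ww'$ is the other frontier edge.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $W$ is disconnected in the dual graph, each component has one frontier edge and hence an odd number of triangles. So we may assume that $W$ is connected. Let $t_1=xyw$ be the triangle on a frontier edge $xy$. One of its other sides, say $yw$, borders a second triangle $t_2=yww'$ of $W$.

Suppose neither $xw$ nor $ww'$ borders a third triangle of $W$. Then $yw'$ does. The sides $xw$ and $ww'$ cannot both be frontier edges, so they are paired. Thus $w$ is a puncture with just two edges, both blocked. Its peripheral holonomy then fixes the colors of $w$, $x$ and $y$, so it is trivial. This is a contradiction.

Hence there is a fan of three distinct triangles of $W$ around $w$ that includes $t_1$. Its diagonals are blocked, so its four vertices other than $w$ alternate between the colors of $x$ and $y$. This fan is the required polygon.

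(2) Neither triangle is self-folded, so they share two edges. Glue them along $yw$. The side $xw$ cannot be paired with the adjacent side $ww'$, so it is paired with $yw'$.
\end{proof}

Let $A$ be a proper system whose faces are one diamond $M$ and triangles. For each side $r$ of $M$ that borders a triangle $t_r$, let $T_r$ be the triangulation obtained by absorbing $M$ across $r$. There are two or four such sides.

\begin{lemma}\label{lem:four}
If $A$ has a flippable edge, then all the $T_r$ are equivalent.
\end{lemma}

\begin{proof}
We use two observations, both consequences of Lemma~\ref{lem:polygon}(3).
\begin{enumerate}
\item[(i)] Suppose $t_r\ne t_{r'}$, and some flippable edge $e$ of $A$ does not lie between $t_r$ and $t_{r'}$. Then $T_r\sim T_{r'}$. Indeed, a spanning tree containing $r,r',e$ gives a cut system with at least four colors that is contained in both.
\item[(ii)] We may retriangulate any polygon $P$ of $A$ that is made of triangles and has at least four colors. This changes each $T_r$ only inside $P$ or $P\cup M$, so it preserves the class of $T_r$.
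\end{enumerate}

Suppose no two sides of $M$ are paired. Let $t,t'$ be the triangles on a flippable edge. Since $\Sigma\neq M\cup t\cup t'$, some $t_{r}$ differs from both. Moreover the four sides of $M$ do not all border the same triangle. So (i) connects all four absorptions.

Now suppose two sides of $M$ are paired, and let $d,s$ be the other two. If $t_d=t_s$, then the triangles of $A$ can be glued into a single polygon with at least four colors. So by (ii) and Lemma~\ref{lem:polygon}(2) we may assume $t_d\ne t_s$. By (i) we may also assume that every flippable edge lies between $t_d$ and $t_s$. Gluing along one of them gives a quadrilateral $Q=t_d\cup t_s$ with four colors. Its two sides other than $d,s$ are the frontier edges of the union $W$ of the remaining triangles, and they are blocked.

If $d$ and $s$ are opposite sides of $Q$, flip its diagonal. They still lie in different triangles, and the frontier edges become flippable. So (i) applies.

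Otherwise write $Q=x_1x_2x_3x_4$, where $x_i$ has color $i$, $d=x_1x_2$ and $s=x_2x_3$. Suppose first that $\chi\le-4$. Attach to $Q$ the polygon of Lemma~\ref{lem:fan}(1), by symmetry along $x_1x_4$. The boundary now contains $x_1,u,u',x_4,x_3,x_2$ in this order, with colors $1,4,1,4,3,2$. The diagonal $x_2u$ is proper. It has three colors on the side of $d$ and four on the side of $s$. Retriangulate using it. Then $t_d\ne t_s$, and the side of $s$ contains a flippable edge, which does not border $t_d$. So (i) applies.

Finally let $(g,n)=(2,1)$. By Lemma~\ref{lem:fan}(2), $Q\cup W$ is a hexagon $x_2x_1ww'x_4x_3$ with colors $2,1,2,1,4,3$, and a deck transformation $\varphi$ takes $x_1w$ to $x_4w'$. This edge is blocked, so $\rho(\varphi)$ acts on the colors by $1\mapsto4\mapsto2\mapsto1$. Retriangulate using the diagonal $wx_3$. Then cut along this diagonal and reglue by $\varphi^{-1}$. The new hexagon has vertices
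$$x_2,\ x_1,\ \varphi^{-1}x_3,\ \varphi^{-1}w,\ w,\ x_3\qquad\text{with colors}\qquad 2,\ 1,\ \beta,\ 4,\ 2,\ 3,$$
where $\beta\notin\{1,2,4\}$. The diagonal from $x_2$ to $\varphi^{-1}w$ has four colors on the side of $d$ and three on the side of $s$. We conclude as before.
\end{proof}

\begin{corollary}\label{cor:exchange}
Let $Z,Z'$ be cut systems in a proper system with two faces, one of which has at least four colors. Then all proper triangulations containing $Z$ or $Z'$ are equivalent.
\end{corollary}

\begin{proof}
Each cut system given by Lemma~\ref{lem:reduce} has at least four colors, so it determines one class. Consecutive ones either have a common proper triangulation, or lie in two absorptions to which Lemma~\ref{lem:four} applies.
\end{proof}

\subsection{Absorbing a diamond next to three colors}
Call a three-colored polygon \emph{mixed} if, for any two of its colors, it has four vertices that alternate between these colors in cyclic order.

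\begin{lemma}\label{lem:mixed}
Let $Z$ be a mixed proper cut system, and let $s$ be one of its arcs. All proper triangulations that contain $Z$ and in which $s$ is flippable are equivalent.
\end{lemma}

\begin{proof}
We may assume that such a triangulation exists. Denote the two copies of the arc by $s,s'$, and use the notation of \S\ref{ss:cut}. Call a diagonal \emph{live} if it is proper, separates $s$ from $s'$, and has three colors on each side. Each triangulation in question contains a live diagonal, because $s$ and $s'$ lie in different triangles.

If $d$ is live, then the cut system $(Z\setminus s)\cup d$ has four colors, since $s$ is not blocked. So it determines a class $[d]$. If $d,d'$ are live and do not cross, then $(Z\setminus s)\cup d\cup d'$ has a face with four colors. Hence $[d]=[d']$ by Corollary~\ref{cor:exchange}.

Let $\alpha$ and $\alpha'$ be the colors missing from $s$ and $s'$. Let $u_i$ and $v_j$ be the first vertices of color $\alpha$ on the two paths, where they exist. A live diagonal $d$ has one of them on the side of $s$. Then $u_iv_0$ or $u_0v_j$ is live and does not cross $d$. So we are done unless both $u_iv_0$ and $u_0v_j$ are live.

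In that case, suppose some $u_k$ with $k\ge i$ has color $\alpha'$. Then $u_kv_b$ is live and crosses neither of them, and we are done. The same holds if some $v_l$ with $l\ge j$ has color $\alpha'$. Otherwise $\alpha\ne\alpha'$, and the vertices of $Z$ split into two consecutive blocks, one omitting $\alpha$ and the other omitting $\alpha'$. This is impossible, since $Z$ is mixed.
\end{proof}

From now on we also assume that $(\rho,\F)$ is not folded.

\begin{lemma}\label{lem:hexagon}
Proper triangulations $T,T'$ that differ by a hexagon move are equivalent.
\end{lemma}

\begin{proof}
Let $H$ be the hexagon, and let $W$ be the union of the other triangles. By Corollary~\ref{cor:outside} we may assume that $H$ has three colors, and that every flippable edge of $T$ or $T'$ is a pair of sides of $H$. Then every polygon extending $H$ has three colors. Each of $T,T'$ has a flippable edge, since neither is rigid.

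\emph{Case 1: no edge is flippable in both.}
A flippable edge of $T$ is not blocked in $T'$, so it is an inner edge of $T'$. Hence $T'$ has a self-folded ear $p$ in $H$ that is not an ear of $T$. Likewise $T$ has a self-folded ear $p'$ that is not an ear of $T'$. In particular $n>1$, so $\chi\le-4$.

The two ears use different sides of $H$, so removing both leaves a quadrilateral $M'$. If $M'$ had three colors, some proper triangulation of $H$ would have both ears. It would equal $T$, because a three-colored pentagon has only one proper triangulation. So $M'$ is a diamond.

The two remaining sides of $H$ are sides of $M'$, and they are frontier edges. Since there are more than six triangles, one of them, $r$, borders a triangle $t_r$ that is not self-folded. Let $T''$ have both ears, with $M'$ absorbed across $r$. It differs from $T$ only in the three-colored polygon $H\cup t_r$, so it has the same non-blocked edges as $T$. These are the inner edges at $p$ and $p'$, and inner edges of triangles outside $H\cup t_r$. All of them are inner edges of $T''$. So $T''$ is rigid, a contradiction.

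\emph{Case 2: some edge is flippable in both.}
By Lemma~\ref{lem:mixed} it suffices to extend $H$ to a mixed cut system. If the two triangles of the move lie on opposite sides of the diamond, then $H$ has colors $1,2,3,1,2,3$ and is already mixed.

Otherwise $H=y_1\cdots y_6$ has colors $1,3,2,3,1,2$, and the diamond is $y_1y_3y_5y_6$. Say $T$ cones it from $y_2$, and $T'$ from $y_4$. Only an alternation of the colors $1$ and $3$ is missing. If a side containing $y_3$ or $y_6$ borders $W$, attaching that triangle provides one. If not, the frontier edges are $y_1y_2$ and $y_4y_5$. When $\chi\le-4$, Lemma~\ref{lem:fan}(1) then provides one.

There remains this last configuration for $(g,n)=(2,1)$, which we treat directly. As there is only one puncture, $y_2y_3$ is paired with $y_5y_6$, and $y_3y_4$ with $y_6y_1$. By Lemma~\ref{lem:fan}(2), $W$ is a quadrilateral $y_1ww'y_2$ with colors $1,2,1,3$, where $y_1w$ is paired with $y_2w'$ and $ww'$ with $y_4y_5$. Divide $H\cup W$ into the two-colored hexagon $N=y_1ww'y_3y_5y_6$ and the triangles $w'y_2y_3$ and $y_3y_4y_5$. Number the sides of $N$ consecutively, starting with $r_1=y_1w$ and $r_2=ww'$. They border the two triangles alternately.

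Let $S_i$ be obtained by erasing $r_i$ and coning $N$ from the vertex across $r_i$, and let $c_i$ be the color of that vertex. Then $T=S_3$ and $c_1=c_2=c_3=c_4=3$. One of $r_5,r_6$ is flippable in $T$ and $T'$, so $c_5,c_6$ are not both $3$. Also $T'$ agrees with $S_4$ outside the hexagon $y_1ww'y_2y_3y_4$, so $T'\sim S_4$ by Corollary~\ref{cor:outside}.

For $i,j$ of opposite parity, erasing $r_i$ and $r_j$ gives a cut system contained in both $S_i$ and $S_j$. It has four colors if $c_i\ne c_j$, and it is mixed if $c_i=c_j$ and $j=i+3$. In both cases $S_i\sim S_j$; in the second we use Lemma~\ref{lem:mixed} and the absence of self-folded triangles. If $c_6\ne3$, then $S_3\sim S_6\sim S_1\sim S_4$. Otherwise $S_3\sim S_6\sim S_5\sim S_4$. Hence $T\sim T'$.
\end{proof}

By Lemmas~\ref{lem:polygon} and~\ref{lem:hexagon}, \emph{proper triangulations that agree outside a polygon are equivalent.}

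\begin{proposition}\label{prop:diamond}
For every proper system $A$ made of one diamond $M$ and triangles, all the absorptions $T_r$ are equivalent.
\end{proposition}

\begin{proof}
If $M$ borders at least two different triangles, the absorptions are connected by hexagon moves. Otherwise two sides of $M$ are paired, and the other two, $d$ and $s$, border a single triangle $t=xpy$ and meet at $p$. By Lemma~\ref{lem:four} we may assume that $A$ has no flippable edge.

The remaining triangles number at least three, and $xy$ is their only frontier edge. Attach to $t$ the polygon of Lemma~\ref{lem:fan}(1), and call the result $P$. The diagonal $pu$ is proper and has three colors on each side. So $P$ can be retriangulated with $d$ and $s$ in different triangles. This changes each of $T_d$ and $T_s$ only inside a polygon, so it preserves their classes. Afterwards they differ by a hexagon move.
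\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}(1)]
Every proper triangulation contains a proper cut system. Each proper cut system lies in some proper triangulation, and all of these are equivalent. By Lemma~\ref{lem:reduce} and Proposition~\ref{prop:diamond}, adjacent proper cut systems determine the same class. By Proposition~\ref{prop:cut} there is only one class. The statement about grafting follows from Propositions~\ref{prop:exist} and~\ref{prop:flip}.
\end{proof}

\section{The grafting theorems}\label{s:graft}

\subsection{Grafting Theorems A and B}\label{ss:AB}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Both structures have graftable triangulations by Proposition~\ref{prop:exist}. These are proper for the common framed holonomy, so they are equivalent by Theorem~\ref{thm:E}(1). Now apply Proposition~\ref{prop:flip}.
\end{proof}

To recognize folded holonomies we use cross ratios, as in \cite{FG}. Let $e$ be an oriented lifted edge of a proper triangulation. Normalize the colors of its initial and final ends to $\infty$ and $0$. Let $L$ and $R$ be the colors of the opposite vertices on its left and right, and put $X_e=-L/R$. This number does not depend on the lift or on the orientation, and $X_e=-1$ exactly when $e$ is blocked. Together, the $X_e$ determine the framed holonomy.

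Normalize the color of an end over a puncture $x$ to $\infty$, and let $z_i$ be the colors of its consecutive neighbors. The cross ratios of the edges at this end are the ratios $(z_{i+1}-z_i)/(z_i-z_{i-1})$. Their product over one period is the linear part of the peripheral holonomy. Thus
$$
\prod_{e\ni x}X_e=e^{\pm i\Ind(x)},
$$
where a loop at $x$ is counted twice. In a rigid triangulation, $X_e=-1$ except on inner edges, and on an inner edge $X_e$ is given by the index at the tip. This is the description of folded holonomies stated in the introduction.

\begin{lemma}\label{lem:resonance}
Suppose the non-blocked edges of a proper triangulation form a forest on the set of punctures. Then $\sum_x\pm\Ind(x)\in2\pi\ZZ$ for some choice of signs.
\end{lemma}

\begin{proof}
Choose signs $\varepsilon_x$ that are opposite at the two ends of each edge of the forest. Raise the identity at $x$ to the power $\varepsilon_x$, and multiply over all punctures. An edge of the forest occurs with exponent $0$. Any other edge has $X_e=-1$ and occurs with an even exponent. So the product is $1$.
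\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Graft equivalent structures have the same framed holonomy, by \S\ref{ss:ends}. We prove the converse. Inner edges form a forest, so by Lemma~\ref{lem:resonance} the framed holonomy of $\sigma$ is not folded. If $\chi\le-4$ or $(g,n)=(2,1)$, we apply Theorem~\ref{thm:A}.

The only other surfaces allowed are spheres. On a sphere, the arcs of a cut system form a tree. If a proper cut system had three colors, all diagonals of a proper triangulation of it would be blocked, contradicting Lemma~\ref{lem:resonance}. So Theorem~\ref{thm:E}(2) applies.

Finally, when $n=1$ the hypothesis says that $\Ind(x_1)\notin2\pi\ZZ$, which holds for every structure in $\Pe$.
\end{proof}

\subsection{Framings with three values}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $V$ be the set of three colors, and let $\sigma$ have framed holonomy $(\rho,\F)$. The holonomy permutes $V$, so it is finite. On a finite cover, $\dev$ is therefore a meromorphic function with critical values in $V$. Let $\Sigma^\circ$ be obtained from $\Sigma$ by removing the finitely many points that develop into $V$. Then $\dev$ is a covering of $\cp\setminus V$ by the lift of $\Sigma^\circ$. The circle through $V$ is divided into three arcs, and it pulls back to a tiling of $\Sigma^\circ$ by hemispheres. Let $T(\sigma)$ be the set of isotopy classes in $\Sigma$ of those edges of the tiling that join two punctures of $\Sigma$. These classes are pairwise disjoint.

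Let $a$ be a graftable arc. After a small isotopy through graftable arcs, it lies in $\Sigma^\circ$. Its development is a simple arc in $\cp\setminus V$ joining two different points of $V$, so it is properly homotopic to one of the three circular arcs. Lifting the homotopy shows that $a$ is homotopic, hence isotopic, in $\Sigma^\circ$ to an edge of the tiling. Together with Proposition~\ref{prop:exist}, this shows that $T(\sigma)$ is a triangulation, and that it is the only graftable one up to isotopy.

It also follows that each edge of the tiling can be isotoped off $a$ within $\Sigma^\circ$. The resulting arc survives in $\Gr(\sigma,a)$, and its development is still homotopic in $\cp\setminus V$ to one of the three circular arcs. Lifting this homotopy gives $T(\sigma)\subset T(\Gr(\sigma,a))$, and so the two triangulations are equal. Thus $T(\sigma)$ is an invariant of graft equivalence. It is a complete invariant by Proposition~\ref{prop:flip}, and every proper triangulation occurs by \S\ref{ss:glue}.

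Each peripheral element acts on $V$ as a transposition. The product of the peripheral elements is a product of commutators, so $n$ is even, and the mapping class group of $\Sigma$ is infinite. There are only finitely many framed representations with set of colors $V$, so a subgroup of finite index preserves $(\rho,\F)$. Since a triangulation has finite stabilizer, there are infinitely many proper triangulations.

Finally, let $n$ be even. Choose a triangulation with $n-1$ self-folded triangles, all attached at the remaining puncture. Each tip has degree one and the sum of the degrees is even, so every puncture has odd degree. Color the lifted triangulation properly with the three colors in $V$. Deck transformations act by permutations of $V$, which we realize as M\"obius maps. Each peripheral element acts as a transposition, and all three transpositions occur. So this framed representation is relatively elliptic and non-degenerate, and the construction of \S\ref{ss:glue} realizes it by a structure in $\Pe$.
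\end{proof}

\end{document}
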